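\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cDelta}{\overline{\Delta}}

\title[Optimal range of indices]{The optimal range of indices for basins along degenerate Fuchsian directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:(\CC^2,O)\to(\CC^2,O)$ be tangent to the identity, with a degenerate Fuchsian characteristic direction $[v]$. Vivas found a region $R$ such that $F$ has a basin along $[v]$ whenever the index of $[v]$ lies in $R$. For every order and multiplicity we determine the largest open set with this property. It is strictly larger than $R$, and outside it almost every index is realized by a germ with no basin along $[v]$. The exceptional indices are partly arithmetic in nature: along a family of arcs, a basin is guaranteed for rational angles and not for irrational ones.
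\end{abstract}

\maketitle

\section{Introduction}

This paper concerns attracting domains of holomorphic germs $F:(\CC^2,O)\to(\CC^2,O)$ with $dF(O)=\mathrm{Id}$ and $F\ne\mathrm{Id}$. In one variable such domains always exist, by the Leau--Fatou theorem. In two variables an orbit can converge along a complex direction only if that direction is characteristic, and one would like to decide from the lowest order part of $F$ whether an open set of orbits does so.

For a Fuchsian characteristic direction the relevant data are the order $k$ of $F$, the multiplicity $n$ of the direction and its index $\zeta\neq0$ (the definitions are recalled below). We say that $\zeta$ is \emph{forcing} for $(k,n)$ if every germ with these data has a basin along the direction. Hakim proved that $\zeta$ is forcing if $n=1$ and $\Ree\zeta>0$. In the degenerate case $n\ge2$, Vivas proved that all points of a region $R$ are forcing. We enlarge $R$ to an explicit open set $R^*_{k,n}$, defined in \eqref{Rstar} and drawn in Figure~\ref{fig}.

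\begin{theorem}\label{main}
Let $F$ be a germ of order $k$ tangent to the identity, and let $[v]$ be a degenerate Fuchsian characteristic direction of multiplicity $n$. If the index of $[v]$ belongs to $R^*_{k,n}$, then $F$ has a basin along $[v]$.
\end{theorem}

No further enlargement to an open set is possible.

\begin{theorem}\label{sharp}
Let $2\le n\le k$. There is a countable union $Z$ of circles and lines such that no index outside $R^*_{k,n}\cup Z$ is forcing. Hence $R^*_{k,n}$ is the interior of the set of forcing indices, and differs from that set by a set of measure zero.
\end{theorem}

The set $Z$ cannot be omitted. The indices in the next theorem lie outside the closure of $R^*_{k,n}$.

\begin{theorem}\label{arith}
Let $2\le n\le k$, put
\[
\theta=\frac{(kn-1)\,\zeta}{n(\zeta-n)},
\]
and assume $0<\Ree\theta<(n-1)/n$.
\begin{itemize}
\item[(a)] If $\Ree\theta$ is irrational, then $\zeta$ is not forcing.
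\item[(b)] If $\Ree\theta$ is rational and $|\Imm\theta|$ is large enough in terms of $\Ree\theta$, $k$ and $n$, then $\zeta$ is forcing.
\end{itemize}
\end{theorem}

We now give the definitions and describe the earlier results. Write $F=\mathrm{Id}+F_k+F_{k+1}+\cdots$ with $F_j$ homogeneous of degree $j$ and $F_k=(F_{k,1},F_{k,2})\ne0$. The integer $k\geq 2$ is the \emph{order} of $F$. A direction $[v]$ is \emph{characteristic} if $F_k(v)\in\CC v$, and \emph{degenerate} if $F_k(v)=0$. Take $[v]=[1:0]$ and set
\[
A_0(u)=F_{k,1}(1,u),\qquad B_0(u)=F_{k,2}(1,u)-uF_{k,1}(1,u).
\]
We assume $B_0\not\equiv0$. The \emph{multiplicity} of $[v]$ is $n=\ord_0B_0$, and its \emph{index} \cite{Ab1} is $\zeta=\Res_0A_0/B_0$. Following \cite{AT}, $[v]$ is \emph{Fuchsian}, \emph{irregular} or \emph{apparent} according as $A_0/B_0$ has a simple pole, a multiple pole or no pole at $0$. A Fuchsian direction is degenerate exactly when $n\ge2$. A \emph{basin along $[v]$} is a nonempty open set $V$ with $F(V)\subset V$ in which every orbit converges to $O$ tangentially to $[v]$.

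Throughout the paper,
\[
q=k-1,\qquad m=n-1,\qquad c=m/q .
\]
For real $a<b$ we write $\Delta(a,b)$ for the open disc with diameter $(a,b)$ and $\cDelta(a,b)$ for its closure. We also put $\Delta(a,\infty)=\{\Ree\zeta>a\}$ and $\cDelta(0,0)=\{0\}$.

\begin{theorem}[Hakim \cite{Hak}; see also \cite{AR}]
A Fuchsian direction with $n=1$ and $\Ree\zeta>0$ has a basin.
\end{theorem}

\begin{theorem}[Vivas \cite{Vi}]
An irregular direction has a basin. So does a degenerate Fuchsian direction whose index lies in $R=\Delta(-c,\infty)\setminus\cDelta(-c,n)$.
\end{theorem}

In \cite[Section 4]{Vi} regular and non-regular germs are also treated separately, and that argument gives one more component of $R^*_{k,n}$, the lens $\Delta(0,n)\setminus\cDelta(-c,n-1)$. For $n=2$ the set $R^*_{k,n}$ consists of $R$ and infinitely many lenses. For $n\ge4$ it contains all but finitely many real numbers larger than $\lceil n/2\rceil-1$, whereas the real points of $R$ are those larger than $n$.

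Later work has gone in other directions. Rong and Lapan obtained basins under hypotheses on higher order terms \cite{Ro,La}. L\'opez-Hernanz and Rosas proved that every characteristic direction carries a curve of fixed points or a parabolic curve \cite{LR1}, and proved a flower theorem at reduced singular points \cite{LR2}. See \cite{Ab2,LH} for surveys. We know of no earlier determination of the optimal range for $n\geq2$.

The proof of Theorem~\ref{main} follows a Newton polygon with the help of a residue formula of Camacho--Sad type \cite{CS}. Theorems~\ref{sharp} and~\ref{arith} use the idea of Abate and Tovena \cite{AT} that trajectories of a homogeneous vector field are geodesics of a meromorphic connection. The idea of producing basins from closed geodesics is due to Buff and Raissy \cite{BR}.

Two limitations should be stated. We do not determine all the forcing indices in $Z$; Remark~\ref{open} relates this to an open problem on dilation surfaces. Also, our results are local, and we do not address the assertion in \cite{Vi} on the biholomorphic type of the global basin of an automorphism.

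Section~2 introduces the Newton polygon and the region $R^*_{k,n}$. Section~3 contains the lemmas that produce basins. Theorem~\ref{main} is proved in Section~4, Theorem~\ref{sharp} in Section~5 and Theorem~\ref{arith} in Section~6.

\section{Background: the Newton polygon and the region $R^*$}

An \emph{adapted germ of contact $q\ge1$} is a holomorphic germ
\[
G(z,u)=\bigl(z+z^{q+1}A(z,u),\ u+z^qB(z,u)\bigr)
\]
with $B(0,0)=0$ and $B(0,\cdot)\not\equiv0$. Its multiplicity, index and type are defined as above, with $A_0=A(0,\cdot)$ and $B_0=B(0,\cdot)$. A \emph{basin} of $G$ is a nonempty open invariant subset of $\{z\ne0\}$ in which all orbits tend to $(0,0)$. The blow-up of $F$, in the chart $u=w/z$, is an adapted germ of contact $k-1$ with the same $A_0$ and $B_0$. Its basins project to basins of $F$ along $[1:0]$.

Expand
\[
(z^qA,\ z^qB/u)=\sum_{\mu\ge q,\ \nu\ge-1}(\alpha_{\mu\nu},\beta_{\mu\nu})\,z^\mu u^\nu ,
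\]
and note that $\alpha_{\mu,-1}=0$. The \emph{Newton polygon} of $G$ is the convex hull of the quadrants $(\mu,\nu)+\RR_{\geq0}^2$ with $(\alpha_{\mu\nu},\beta_{\mu\nu})\neq0$. The \emph{slope} of the edge from $(\mu,\nu)$ to $(\mu',\nu')$ is $(\nu-\nu')/(\mu'-\mu)$. Each vertex lies between edges of slopes $s^+>s^-$, where $s^+=\infty$ at the first vertex and $s^-=0$ at the last. If $G$ is Fuchsian, the first vertex is $(q,m)$.

Let $(q',m')$ be a vertex with $m'\ge0$, and let $(\alpha',\beta')$ be its coefficient. Assume that $\beta'\ne0$ and $q'\alpha'+m'\beta'\ne0$. The \emph{index} and the \emph{exponents} of the vertex are
\[
\zeta'=\frac{\alpha'}{\beta'},\qquad (e_1,e_2)=\frac{(\zeta',1)}{q'\zeta'+m'} .
\]
We call the vertex \emph{attracting} if $\Ree e_2>0$ and $s^-<\Ree e_1/\Ree e_2<s^+$. An equivalent condition is
\begin{equation}\label{attr}
\zeta'\in\Delta(-m'/q',s^+)\setminus\cDelta(-m'/q',s^-).
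\end{equation}
We shall often use the map $\Phi_s(\zeta)=\zeta/(s-\zeta)$, $s>0$. For $a<s$ it satisfies
\begin{equation}\label{mob}
\Phi_s\bigl(\Delta(a,s)\bigr)=\{x:\Ree x>\Phi_s(a)\}.
\end{equation}

The region $R^*_{k,n}$ is a half-plane with a disc and some \emph{crescents}
\[
C_c(a,s)=\cDelta(-c,s)\setminus\Delta(a,s),\qquad 0\le a<s,
\]
removed. Let $\mathcal P_n$ be the set of pairs in the following table. The last column is used only in Section~5.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
type & $(a,s)$ & range & $f(z,u)$\\ \hline
I & $(0,\,n/\ell)$ & $\ell=1,2,\dots$ & $u^n-z^\ell$\\
I & $(0,\,(n-1)/\ell)$ & $\ell=1,2,\dots$ & $u(u^{n-1}-z^\ell)$\\
II & $(n-s,\,s)$ & $s\in\ZZ$, $n/2<s\le n-2$ & $(u^s-z)(u^{n-s}-z)$\\
II & $(s-1,\,s)$ & $s\in\ZZ$, $n=2s\ge4$ & $(u^s-z)\,u\,(u^{s-1}-z)$\\
II & $(2/3,\,1)$ & $n=3$ & $(u-z)(u^2-z^3)$
\end{tabular}
\end{center}

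If $n\ge4$ is even, we also need the crescents
\[
K_j=C_{c^*}\Bigl(0,\frac{n^2}{2(n+j)}\Bigr),\qquad c^*=\frac{n^2}{2(kn-2)}\le c,\qquad j=1,2,\dots
\]
For other $n$ put $K_j=\emptyset$. Define
\begin{equation}\label{Rstar}
R^*_{k,n}=\Delta(-c,\infty)\setminus\Bigl(\cDelta(-c,0)\cup\bigcup_{(a,s)\in\mathcal P_n}C_c(a,s)\cup\bigcup_{j\ge1}K_j\Bigr).
\end{equation}
The crescents accumulate only on $\cDelta(-c,0)$, so $R^*_{k,n}$ is open. They lie in $\cDelta(-c,n)$, so $R\subset R^*_{k,n}$.

The largest first entry of a pair in $\mathcal P_n$ is
\[
a_2=0,\qquad a_3=2/3,\qquad a_n=\lceil n/2\rceil-1\quad(n\ge4).
\]
Since $C_c(a,s)\supset\cDelta(-c,a)$, we have
\begin{equation}\label{an}
R^*_{k,n}\cap\cDelta(-c,a_n)=\emptyset .
\end{equation}
In particular only finitely many crescents matter when $n\ge3$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.4]
\fill[gray!25] (-1,-1.7) rectangle (2.9,1.7);
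\foreach \x in {1,...,30}{
 \fill[white] ({1/\x-0.5},0) circle ({1/\x+0.5});
 \fill[gray!75] ({1/\x},0) circle ({1/\x});}
\draw[->] (-1.5,0)--(3.1,0);
\draw[dashed] (-1,-1.7)--(-1,1.7);
\node[below left] at (-1,0) {$-c$};
\node[below left] at (0,0) {$0$};
\node[below right] at (2,0) {$2$};
\node at (2.4,1.2) {$R$};
\end{tikzpicture}
\caption{$R^*_{2,2}$ is the union of $R$ (light) and the lenses $\Delta(0,2/\ell)\setminus\cDelta(-c,2/(\ell+1))$, $\ell\ge1$ (dark).}\label{fig}
\end{figure}

With this notation, Theorem~\ref{main} is a special case of the following statement.

\begin{theorem}\label{adapted}
A Fuchsian adapted germ of contact $q$ and multiplicity $n\ge2$ whose index lies in $R^*_{q+1,n}$ has a basin.
\end{theorem}

\section{Three sources of basins}

In this section $G$ is an adapted germ, and a subscript $1$ on a coordinate denotes its value after one iteration.

\begin{lemma}\label{transl}
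Let $0<\eta<\pi/4$ and $\epsilon>0$. Let $\Psi(\tau,\rho)$ be an open holomorphic map into $\{z\ne0\}$, defined for $|\tau|$ large, $|\arg\tau|<2\eta$ and $|\rho|<2\eta$, and tending to $(0,0)$ as $\tau\to\infty$. Suppose that for $|\arg\tau|<\eta$ and $|\rho|<\eta$ we have $G(\Psi(\tau,\rho))=\Psi(\tau_1,\rho_1)$ with
\[
\tau_1=\tau+1+O(|\tau|^{-\epsilon}),\qquad \rho_1=\rho+O(|\tau|^{-1-\epsilon}).
\]
Then $G$ has a basin.
\end{lemma}

\begin{proof}
For $T$ large, the set
\[
\{\Ree\tau>T,\ |\arg\tau|<\eta,\ |\rho|<\eta-(\Ree\tau)^{-\epsilon/2}\}
\]
is invariant, and on it $\Ree\tau_1>\Ree\tau+1/2$. Its image under $\Psi$ is a basin.
\end{proof}

The next lemma is a version of \cite[Lemma 1]{Vi} adapted to the Newton polygon.

\begin{lemma}\label{vertex}
If the Newton polygon of $G$ has an attracting vertex, then $G$ has a basin.
\end{lemma}

\begin{proof}
Choose $b$ with $(q'\alpha'+m'\beta')b^{q'}=-1$ and put
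\[
(z,u)=\Psi(\tau,\rho)=\bigl(b\,\tau^{-e_1}e^{m'\rho},\ \tau^{-e_2}e^{-q'\rho}\bigr).
\]
Since $q'e_1+m'e_2=1$, we have $(\alpha',\beta')z^{q'}u^{m'}=-(e_1,e_2)/\tau$. The linear form $\mu\Ree e_1+\nu\Ree e_2$ has positive coefficients, and it attains its minimum on the polygon only at $(q',m')$. So the other monomials add up to $O(|\tau|^{-1-\epsilon})$ for some $0<\epsilon<1$, and
\[
\bigl(\log(z_1/z),\log(u_1/u)\bigr)=-(e_1,e_2)/\tau+O(|\tau|^{-1-\epsilon}).
\]
The map $(\log\tau,\rho)\mapsto(\log z,\log u)$ is affine with determinant $1$. Hence $\log(\tau_1/\tau)=1/\tau+O(|\tau|^{-1-\epsilon})$ and $\rho_1=\rho+O(|\tau|^{-1-\epsilon})$. Apply Lemma~\ref{transl}.
\end{proof}

We need the results of Hakim and Vivas for adapted germs that are not blow-ups, so we recall their arguments.

\begin{lemma}\label{known}
The germ $G$ has a basin if {\rm(a)} $n=1$ and $\Ree\zeta>0$, or if {\rm(b)} $G$ is irregular.
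\end{lemma}

\begin{proof}
(a) Put $\tau=-1/(qA(0,0)z^q)$ and fix a branch of $z$. Then
\[
\tau_1=\tau+1+O(|z|+|u|),\qquad u_1=u-\frac{u+O(|u|^2+|z|)}{q\zeta\tau}.
\]
Choose first $\eta$ small, then $\delta$ small, then $T$ large. On the set $\{\Ree\tau>T,\ |\arg\tau|<\eta,\ |u|<\delta\}$ we get $|u_1|\le(1-b/|\tau|)|u|+C|\tau|^{-1-1/q}$ with $b>0$. So this set is invariant. Along an orbit $|\tau_j|\asymp j$, and hence $u_j\to0$.

(b) Write $A(0,u)=\alpha u^l+\cdots$ and $B(0,u)=\beta u^n+\cdots$, with $\alpha\beta\ne0$ and $p=n-l-1\ge1$. Put
\[
\tau=-\frac1{q\alpha z^qu^l},\qquad y=\frac{q\alpha}{p\beta u^p}.
\]
Fix $N>(l+nq)/p$, and fix branches of $u$ and $z$ on the set
\[
\{|\arg\tau|<\pi/8,\ |\arg y|<\pi/4,\ \Ree y>T,\ |y|^N<|\tau|\}.
\]
As $T\to\infty$, both $u$ and $z/u^n$ tend to $0$ uniformly on this set. Therefore $\tau_1=\tau+1+o(1)$ and $y_1=y+(1+o(1))/\tau$. These formulas preserve the first three inequalities. They preserve the fourth because $\log|\tau|$ increases by at least $1/(2|\tau|)$, while $\log|y|$ increases by at most $2/|\tau y|$. Finally $\sum\Ree(1/\tau_j)=\infty$, so $y_j\to\infty$, and both $u_j$ and $z_j$ tend to $0$.
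\end{proof}

We apply these lemmas after a weighted blow-up. Let $G$ be Fuchsian. Suppose that the first compact edge of its polygon joins $(q,m)$ to $(q',m')$ and has slope $s=\sigma/\ell$ in lowest terms. Note that $\sigma\le n$. Under the substitution $z=r^\sigma$, $u=r^\ell y$, the germ $G$ lifts to a map
\begin{equation}\label{lift}
\hat G(r,y)=\bigl(r+r^{d+1}(P(y)+O(r)),\ y+r^d(S(y)+O(r))\bigr),\qquad d=q\sigma+m\ell,
\end{equation}
holomorphic near the line $\{r=0\}$. Here, with sums over the points of the edge,
\[
P(y)=\frac1\sigma\sum\alpha_{\mu\nu}y^\nu,\qquad S(y)=\sum\Bigl(\beta_{\mu\nu}-\frac{\alpha_{\mu\nu}}s\Bigr)y^{\nu+1}.
\]
If $S\not\equiv0$, then at each zero of $S$ the map $\hat G$ is an adapted germ of contact $d$, and a basin of this germ projects to a basin of $G$.

\begin{lemma}\label{edge}
Assume that $\zeta\ne s$ and that $G$ has no basin. Then:
\begin{itemize}
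\item[(i)] $\deg S=n$, and the indices of $\hat G$ at the zeros of $S$ add up to $\Phi_s(\zeta)/\ell$. They are invariant under $y\mapsto e^{2\pi i/\sigma}y$.
\item[(ii)] No zero is irregular, and the index at a simple zero has real part $\le0$.
\item[(iii)] $S(y)=y^{n'}Q(y^\sigma)$, where $n'=m'+1$, $Q(0)\ne0$ and $\deg Q\ge1$.
\item[(iv)] If $n'\geq1$, the index at $y=0$ is $\Phi_s(\zeta')/\ell$ when $\beta'\ne0$, and $-1/\ell$ when $\beta'=0$. Here $(\alpha',\beta')$ is the coefficient at $(q',m')$ and $\zeta'=\alpha'/\beta'$.
\end{itemize}
\end{lemma}

\begin{proof}
The leading coefficients of $P$ and $S$ are $\beta_{qm}\zeta/\sigma$ and $\beta_{qm}(1-\zeta/s)$, and $\nu\equiv m\pmod\sigma$ along the edge. So (i) is the residue theorem for $P\,dy/S$. Part (ii) follows from Lemma~\ref{known}. If $\beta'-\alpha'/s$ were zero, then $\alpha'$ would be nonzero and $P/S$ would have a multiple pole at $0$, contrary to (ii). This gives (iii). The index at $0$ is then $\alpha'/(\sigma(\beta'-\alpha'/s))$, which is (iv).
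\end{proof}

\section{Fuchsian singularities}

In this section we prove Theorem~\ref{adapted}. Suppose that $\zeta\in R^*_{q+1,n}$ and that $G$ has no basin. We first reduce to two configurations, and then find a basin in each.

Replacing $u$ by $u-\phi(z)$, where $\phi$ is a polynomial with $\phi(0)=0$, does not change $q$, $n$ or $\zeta$. In any such coordinates let $s$ be the slope $s^-$ at the first vertex. By Lemma~\ref{vertex} this vertex is not attracting, so $\zeta\in\cDelta(-c,s)$. By \eqref{an}, $s>a_n$, and $s$ is bounded below by a positive number independent of $\phi$. As the numerator of $s$ is at most $n$, only finitely many values occur. Choose $\phi$ so that $s=\sigma/\ell$ is minimal.

If $\sigma\ge n-1$, then $(0,s)$ is a pair of type I. If $\sigma\le n-2$, then $\ell=1$, because $s>a_n\ge(n-2)/2$. In that case either $n/2\le s\le n-2$ or $(n,s)=(3,1)$, and there is a pair $(a,s)$ of type II. In both cases we have a pair $(a,s)\in\mathcal P_n$, and $\zeta\notin C_c(a,s)$ gives
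\begin{equation}\label{pos}
\zeta\in\Delta(a,s),\qquad \Ree\Phi_s(\zeta)>\Phi_s(a)\ge0 .
\end{equation}
By parts (i) and (ii) of Lemma~\ref{edge}, $S$ has a multiple zero.

Suppose that $\sigma=1$. Then $n\le3$, so there is exactly one multiple zero $y_0$. Replace $u$ by $u-y_0z^\ell$. This does not increase $s$, so by minimality it preserves $s$, and it moves the multiple zero to $y=0$. Lemma~\ref{edge}(iii) now shows that $n=3$, $n'=2$ and $\deg Q=1$.

Suppose that $\sigma\geq2$. Then $\sigma\ge n/2$, and $n=n'+\sigma\deg Q$ gives $\deg Q\le2$. If $\deg Q=1$, the multiple zero is $y=0$. If $\deg Q=2$, then $n'=0$ and $Q$ has a double root.

So one of the two cases below holds. In both, $\sigma\le n-2$, so $s$ is an integer and $(a,s)$ is of type II. In particular the theorem is already proved for $n=2$.

\subsection{Case (a): $\deg Q=1$ and $n'=n-s\ge2$}

The nonzero zeros of $S$ are simple. By Lemma~\ref{edge} and \eqref{pos}, the index at $y=0$ has real part larger than $\Phi_s(a)$. Hence $\beta'\ne0$ and, by \eqref{mob}, $\zeta'\in\Delta(a,s)$.

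The second vertex is $(q+1,n'-1)$, and there $s^+=s$. The slope $s^-$ is either $0$ or a fraction smaller than $s$ with numerator at most $n-s$. In each of the three rows of type II, $a$ is the largest such fraction. So $s^-\le a$ and $\zeta'\in\Delta(s^-,s)$, which implies \eqref{attr}. Lemma~\ref{vertex} gives a basin, a contradiction.

\subsection{Case (b): $n=2s\ge4$ and $Q$ has a double root}

Now $S$ has $s$ double zeros, each of index $\chi(\zeta)$, where $\chi=\Phi_s/s$. At each of them $\hat G$ is Fuchsian of multiplicity $2$ and contact $d=qs+m$. The real M\"obius map $\chi$ has its pole at $s$, and it sends
\[
-c^*,\quad 0,\quad \frac{n^2}{2(n+j)}\qquad\text{to}\qquad -\frac1d,\quad 0,\quad \frac2j .
\]
Therefore
\begin{equation}\label{chi}
\chi(K_j)=C_{1/d}(0,2/j).
\end{equation}
Since $\zeta$ lies in no $K_j$ and $\Ree\chi(\zeta)>0$, we have $\chi(\zeta)\in R^*_{d+1,2}$. By the case $n=2$, $\hat G$ has a basin, and so does $G$. This contradiction proves Theorems~\ref{adapted} and~\ref{main}. \qed

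\section{Germs without basins}

In this section $2\le n\le k$. This loses nothing: if $n=k+1$ the index is necessarily $-1$, and $(z+w^k,w)$ has no basin.

The examples are time-one maps of vector fields. We show that basins for all rotations of the field would give a solution on a whole sector of complex time. We then show that such a solution requires either an attracting vertex or a real holonomy.

\subsection{The vector fields}

Let $f(z,u)$ be a polynomial, monic of degree $n$ in $u$, with $f(0,u)=u^n$ and with distinct Puiseux roots $\phi_1(z),\dots,\phi_n(z)$. Choose weights $\lambda_1,\dots,\lambda_n\in\CC$, constant on the roots of each irreducible factor of $f$, with $\zeta=\sum\lambda_j\ne0$. Put
\[
\omega=\sum_j\lambda_j\,d\log(u-\phi_j)-\frac{dz}z=\omega_z\,dz+\omega_u\,du,\qquad
\xi=z^kf\,(\omega_u\partial_z-\omega_z\partial_u).
\]
Then $\xi=z^q(zA\,\partial_z+B\,\partial_u)$, where $A$ and $B$ are polynomials with
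\[
A(0,u)=\zeta u^m,\qquad B(0,u)=u^n,\qquad \deg_uA\le m,\qquad \deg_uB\le n .
\]
The curve $\{zf=0\}$ is invariant. Since $n\le k$, the field $\xi$ is the blow-up of a polynomial vector field $X$ of order $k$ in the variables $(z,w)=(z,zu)$. For $|\kappa|=1$, the germ $F^{(\kappa)}=\exp(\kappa X)$ has order $k$, and $[1:0]$ is a Fuchsian direction of multiplicity $n$ and index $\zeta$.

Write $\Sigma_\eta=\{\tau\neq0:|\arg\tau|<\eta\}$, with $\eta<\pi/2$. A \emph{sectorial solution} is a holomorphic solution $\gamma:\Sigma_\eta\to\{zf\ne0\}$ of some $\kappa\xi$, $|\kappa|=1$, that tends to $(0,0)$ as $\tau\to\infty$.

\begin{lemma}\label{baire}
If every $F^{(\kappa)}$ has a basin along $[1:0]$, then there is a sectorial solution.
\end{lemma}

\begin{proof}
Fix a countable dense subset of $\{zf\ne0\}$. For each $\kappa$ it contains a point $p$ whose real trajectory under $\kappa\xi$ exists for all positive time and tends to $(0,0)$. By Baire's theorem we can find one $p$ and one bound $C$ such that, for a set of $\kappa$ dense in an open arc, this trajectory tends to $(0,0)$ and has norm at most $C$.

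By continuity, the trajectory exists and has norm at most $C$ for all $\kappa$ in the arc. So the solution of $\xi$ through $p$ is holomorphic and bounded on an open sector, and tends to $(0,0)$ along an interior ray. By Montel's theorem it tends to $(0,0)$ in every smaller sector.
\end{proof}

\subsection{Clusters and corners}

Put $o_{jl}=\ord_z(\phi_j-\phi_l)$. A \emph{cluster} is a set $J=\{l:o_{jl}\ge o\}$, for some $j$ and some $0<o\le\infty$. For any $j\in J$ define
\begin{gather*}
\lambda_J=\sum_{l\in J}\lambda_l,\qquad b_J=1-\sum_{l\notin J}\lambda_lo_{jl},\qquad \zeta_J=\frac{\lambda_J}{b_J},\qquad m_J=|J|-1,\\
q_J=q+\sum_{l\notin J}o_{jl},\qquad s_J^+=\frac1{\max_{l\notin J}o_{jl}},\qquad s_J^-=\frac1{\min_{l\in J}o_{jl}} .
\end{gather*}
Here $s_J^+=\infty$ for the full cluster and $s_J^-=0$ for a singleton. These are the data of a vertex of the Newton polygon of $\xi$ in the coordinates $(z,u-\phi_j)$. We call $J$ \emph{attracting} if they satisfy \eqref{attr}.

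Let $J$ be a maximal proper subcluster of $J'$, and let $s=s_J^+=s_{J'}^-$. Then $sb_J-\lambda_J=sb_{J'}-\lambda_{J'}$, and so
\begin{equation}\label{split}
\Phi_s(\zeta_J)=\frac{\lambda_J}{\lambda_{J'}}\,\Phi_s(\zeta_{J'}).
\end{equation}

Substitute $z=r^N$, with $N$ such that all $\phi_j$ are power series in $r$. In the $(r,u)$-plane, repeatedly blow up every point through which at least two of the curves $u=\phi_j$ pass. The total transform $\mathcal D$ of $\{rf=0\}$ has normal crossings, and its dual graph is a tree. Let $E\subset\mathcal D$ be the exceptional divisor. We assume:

\begin{itemize}
\item[(G1)] The residues of $\omega$ along the components of $\mathcal D$ are nonzero, and so are $\lambda_J$, $b_J$ and $q_J\lambda_J+m_Jb_J$ for all clusters $J$.
\end{itemize}

Put $U=u-\phi_j$ and $h_j=N\max_{l\ne j}o_{jl}$. Each corner of $\mathcal D$ is, for some $j$, the origin of one of the charts
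\[
(r,U)=(x_1x_2,\ x_1^{h-1}x_2^h)\quad(1\le h\le h_j),\qquad (r,U)=(x_1,\ x_1^{h_j}x_2).
\]
Attach to it the cluster $J=\{l:No_{jl}\ge h\}$ in the first case, and $J=\{j\}$ in the second. In the chart, $u-\phi_l$ is a unit times $U$ if $l\in J$, and a unit times $z^{o_{jl}}$ otherwise. Hence $\xi$ is a unit times
\[
z^{q_J}U^{m_J}\bigl((\lambda_J+O(x))\,z\partial_z+(b_J+O(x))\,U\partial_U\bigr).
\]
So we can write
\[
\xi=x_1^{d_1}x_2^{d_2}\bigl(g_1x_1\partial_{x_1}+g_2x_2\partial_{x_2}\bigr),
\]
with $d_1,d_2\geq0$, with $g_1,g_2$ holomorphic, and with $g=(d_1g_1+d_2g_2)(0)\ne0$.

The \emph{exponents} of the corner are $\hat e_1=g_1(0)/g$ and $\hat e_2=g_2(0)/g$. They are nonzero by (G1), and $d_1\hat e_1+d_2\hat e_2=1$. The exponents of $J$ are
\[
\bigl(N(\hat e_1+\hat e_2),\ (h-1)\hat e_1+h\hat e_2\bigr)\qquad\text{or}\qquad \bigl(N\hat e_1,\ h_j\hat e_1+\hat e_2\bigr)
\]
in the two charts. It follows that $J$ is attracting if $\Ree\hat e_1$ and $\Ree\hat e_2$ are both positive. Along a solution, the function $W=-1/(g\,x_1^{d_1}x_2^{d_2})$ satisfies
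\begin{equation}\label{W}
\dot W=1+O(x),\qquad \frac{d}{d\tau}\log x_t=-\frac{\hat e_t+O(x)}{W}\quad(t=1,2).
\end{equation}

Each component $D$ of $E$ is the line $\{r=0\}$ in a chart $U=r^hy$. It has a corner at $y=\infty$ and corners at finite points $y_1,\dots,y_p$, $p\ge1$. Let $D^*$ be $D$ without its corners, and let $J_t$ be the cluster of roots passing through $y_t$ in this chart. Then
\[
\xi=r^d\bigl((P(y)+O(r))\,r\partial_r+(S(y)+O(r))\,\partial_y\bigr),
\]
where
\[
S=\mathrm{const}\cdot\prod_t(y-y_t)^{|J_t|},\qquad \frac PS=\sum_t\frac{\zeta_t}{y-y_t},\qquad \zeta_t=-\frac{\lambda_{J_t}}{\Res_D\omega}.
\]
For each $t$ we have $d=Nq_{J_t}+hm_{J_t}$ and $\Res_D\omega=h\lambda_{J_t}-Nb_{J_t}$. In the variables $\varrho=r^d$ and $y$, the leading part of $\xi$ is the system
\begin{equation}\label{model}
\dot\varrho=d\varrho^2P(y),\qquad \dot y=\varrho S(y).
\end{equation}
If $\varrho\neq0$, then $\psi=y(\tau)$ solves
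\begin{equation}\label{geod}
\psi''=\psi'^2\sum_t\frac{\vartheta_t}{\psi-y_t},\qquad \vartheta_t=|J_t|+d\zeta_t .
\end{equation}
Equivalently, $\psi'$ is a constant times $\prod_t(\psi-y_t)^{\vartheta_t}$. A nonconstant holomorphic solution of \eqref{geod} with values in $D^*$ is called a \emph{geodesic}. An affine change of $\tau$ takes geodesics to geodesics. By (G1),
\[
\vartheta_t-1=-N\,\frac{q_{J_t}\lambda_{J_t}+m_{J_t}b_{J_t}}{\Res_D\omega}\ne0 .
\]
We make two more assumptions:

\begin{itemize}
\item[(G2)] The exponents of all corners have nonzero real parts.
\item[(G3)] For each component $D$ of $E$, no integer combination of the numbers $d\zeta_t$ has integer real part and nonzero imaginary part.
\end{itemize}

\subsection{Absence of sectorial solutions}

\begin{proposition}\label{nosol}
If no cluster is attracting and {\rm(G1)--(G3)} hold, then there is no sectorial solution.
\end{proposition}

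\begin{proof}
Suppose that $\gamma$ is one. The factor $\kappa$ changes none of the exponents or indices, so we absorb it into $\xi$. The sector is simply connected, so $\gamma$ lifts to the resolution. There it avoids $\mathcal D$ and tends to $E$. We shrink $\eta$ when needed.

Fix near $E$ a Hermitian metric on the bundle of vector fields tangent to $\mathcal D$. It is comparable to $|d\log x_1|^2+|d\log x_2|^2$ near a corner, and to $|d\log r|^2+|dy|^2$ near a point of $D^*$. In particular, a path of bounded length that starts very close to a corner stays very close to it. Let $v$ be the norm of $\xi$. It is a smooth positive function times $|x_1^{d_1}x_2^{d_2}|$ near a corner, and times $|r|^d$ near a point of $D^*$.

\smallskip
\emph{Step 1: $v(\gamma(\tau))\asymp1/|\tau|$ for large $\tau$.}
The local forms show that $1/v(\gamma(\tau))$ has bounded derivative. This gives the lower bound.

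For the upper bound we use Brody's rescaling \cite{Br}. Suppose that $|\tau|\,v(\gamma(\tau))$ is unbounded in a smaller sector. Around points where it is large take discs of radius $\epsilon|\tau|$, and on each maximize $v\circ\gamma$ times the distance to the boundary. Let $\tau_\nu\to\infty$ be the maximum points, and put $v_\nu=v(\gamma(\tau_\nu))$. The maps $\gamma_\nu(\tau)=\gamma(\tau_\nu+\tau/v_\nu)$ have speed $1$ at $0$, and speed at most $2$ on discs that exhaust $\CC$. We may assume that $\gamma_\nu(0)$ converges to a point of $E$.

If this point is a corner, then $\gamma_\nu$ converges to it locally uniformly. By \eqref{W}, a subsequence of the zero-free functions $v_\nu W(\gamma_\nu)$ converges to $\tau+\mathrm{const}$. This contradicts Hurwitz's theorem.

If the point lies in some $D^*$, then a subsequence of $(r^d/v_\nu,y)\circ\gamma_\nu$ converges to an entire solution of \eqref{model} with $\varrho(0)\ne0$. So there is a geodesic $\psi:\CC\to D^*$. For $p\ge2$ this contradicts Picard's theorem. For $p=1$, the function $(\psi-y_1)^{1-\vartheta_1}$ would be affine, nonconstant and zero-free, which is impossible.

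\smallskip
\emph{Step 2: $\gamma$ accumulates only on a compact subset of one $D^*$.}
At each corner exactly one exponent has positive real part. Indeed they cannot both be positive, since no cluster is attracting, and they cannot both be negative, since $d_1\hat e_1+d_2\hat e_2=1$. Number the coordinates so that $\Ree\hat e_1>0>\Ree\hat e_2$, and consider the bidisc $|x_1|,|x_2|\le\delta$ with $\delta$ small.

Suppose that $\gamma$ stays in this bidisc during a real interval $[\tau,\tau']$, with $\tau$ large. By \eqref{W}, $W$ moves along a graph over the real axis, so its argument varies by less than $2\pi$. By Step~1, $|W|$ is comparable to the time. Integrating \eqref{W}, we get
\[
\log\frac{|x_t(\tau')|}{|x_t(\tau)|}=-\bigl(\Ree\hat e_t+O(\delta)\bigr)\log\frac{\tau'}\tau+O(1).
\]
Hence there are constants $K,b>0$ with
\begin{equation}\label{oneway}
|x_1(\tau')|\le K|x_1(\tau)|,\qquad |x_2(\tau')|\ge K^{-1}(\tau'/\tau)^b\,|x_2(\tau)| .
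\end{equation}
So every passage of the real trajectory through the bidisc ends. A late passage that begins on the face $|x_2|=\delta$ keeps $|x_2|\ge\delta/K$. Since $\gamma$ tends to $E$, it keeps $x_1$ small, and so it ends on the same face. Thus the corner can be crossed only from the component $\{x_2=0\}$ to the component $\{x_1=0\}$.

The dual graph is a tree, so at late times each corner is crossed at most once. Eventually, therefore, all passages begin and end next to one component $D$ of $E$. During such a passage \eqref{oneway} gives $|x_2|\ge\delta/K$ if $D=\{x_1=0\}$, and $|x_1|\ge\delta/K$ if $D=\{x_2=0\}$. This proves the claim for real $\tau$. By Step~1, $\gamma(\tau)$ is at bounded distance from $\gamma(|\tau|)$, so the claim holds in the sector.

\smallskip
\emph{Step 3: a periodic geodesic.}
By Steps 1 and 2, the maps $(Tr^d,y)\circ\gamma(T\tau)$ converge along some sequence $T\to\infty$ to a solution of \eqref{model}. We obtain a geodesic $\psi:\Sigma_\eta\to D^*$ with relatively compact image and with $|\tau\psi'(\tau)|\asymp1$.

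The maps $\psi(T\tau)$, $T>0$, form a normal family, and their derivatives at $1$ are bounded below. So two of them, with ratio of parameters $T\ge4$, are as close as we wish near $\tau=1$. Rename the first one $\psi$. Then there are $\tau_0$ and $\mu$ close to $1$ such that $\psi(T\tau)$ and $\psi(\tau_0+\mu(\tau-1))$ have the same value and derivative at $\tau=1$. Both solve \eqref{geod}, so they coincide. Thus
\[
\psi\circ\Lambda=\psi,\qquad \Lambda(\tau)=T\bigl(1+(\tau-\tau_0)/\mu\bigr),
\]
near $\tau_0$, and hence on the convex set $\Sigma_\eta\cap\Lambda^{-1}(\Sigma_\eta)$. The multiplier $M=T/\mu$ satisfies $|M|>1$ and $|\arg M|<\eta/2$.

Let $\tau_*$ be the fixed point of $\Lambda$. The function $\tilde\psi(x)=\psi(\tau_*+e^x)$ is bounded on a half-strip $\{\Ree x>x_0,\ |\Imm x|<\eta/2\}$. It has period $\log M$ there, and $|\tilde\psi'|\asymp1$ far out on the real axis. By convexity of the half-strip, $\tilde\psi$ extends to a bounded periodic function on the union of its translates by $\ZZ\log M$. If $\arg M\ne0$, this union contains arbitrarily large discs centred far out on the real axis, and Cauchy's estimate contradicts $|\tilde\psi'|\asymp1$. So $M$ is real and $M>1$.

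As the time runs from $\tau$ to $\Lambda(\tau)$, $\psi$ describes a loop in $D^*$, and $\psi'$ is divided by $M$. If $N_t$ is the winding number of the loop around $y_t$, this says that $\exp(2\pi i\sum N_t\vartheta_t)=1/M$. This contradicts (G3).
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

First let $\Ree\zeta\le-c$ or $\zeta\in\cDelta(-c,0)$, with $\zeta\ne0$. Take
\[
\xi=z^qu^m(\zeta z\partial_z+u\partial_u),
\]
which is again the blow-up of a polynomial field with the required data. If $\zeta=-c$, then $z^qu^m$ is constant along solutions. Otherwise the solutions with $zu\neq0$ are
\[
\bigl(z_0(1+b\tau)^{-e_1},\ u_0(1+b\tau)^{-e_2}\bigr),\qquad b\ne0,
\]
where $(e_1,e_2)=(\zeta,1)/(q\zeta+m)$. One of $\Ree e_1$, $\Ree e_2$ is $\le0$. In no case does such a solution tend to $(0,0)$, so $\zeta$ is not forcing.

We put the boundaries of the crescents into $Z$. For $\zeta$ in the interior of a crescent, we now choose $f$ and the weights so that no cluster is attracting. In each case the full cluster has $\zeta_J=\zeta$ and $s_J^-=s$, and it is not attracting because $\zeta\in\Delta(-c,s)$.

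We shall use the following observation.

\smallskip
$(*)$ \emph{Suppose that the roots in a cluster $J$ have equal weights, that its proper subclusters are singletons, and that $\zeta_J\in\Delta(-m_J/q_J,s_J^-)\setminus\cDelta(0,s_J^-)$. Then neither $J$ nor its singletons are attracting.}

\smallskip
For $J$ this is immediate from \eqref{attr}. For a singleton, \eqref{mob} and \eqref{split} show that its index is not in $\Delta(0,s_J^-)$.

\smallskip
\emph{Type I.} Take $f$ from the table, with all weights equal to $\zeta/n$. Then $o_{jl}=1/s$ for all $j\ne l$, and $(*)$ applies to the full cluster.

\smallskip
\emph{Type II.} Take $f=(u^s-z)f_0$ from the table, and put $n'=n-s$. Give weight $\lambda$ to the roots of $u^s-z$ and weight $\lambda'$ to those of $f_0$. The roots of $f_0$ form a cluster $J$ with
\[
s_J^+=s,\qquad s_J^-=a,\qquad q_J=q+1,\qquad \zeta_J=\zeta':=n'\lambda'/(1-\lambda).
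\]
The other proper clusters are singletons. We use $(\zeta,\zeta')$ as parameters, through
\[
\lambda=\frac{\zeta-\zeta'}{s-\zeta'},\qquad \lambda'=\frac{\zeta'(1-\lambda)}{n'} .
\]
Since $\zeta\notin\cDelta(a,s)$, we have $\Ree\Phi_s(\zeta)<\Phi_s(a)$. So there is a nonempty open set of $\zeta'$, close to $a$, such that
\[
\zeta'\in\Delta(-m_J/q_J,a)\setminus\cDelta(0,a),\qquad \Ree\Phi_s(\zeta)<\Ree\Phi_s(\zeta').
\]
Then $(*)$ applies to $J$. For a root $\phi_j$ of $u^s-z$, \eqref{split} gives $s\,\Phi_s(\zeta_{\{j\}})=\Phi_s(\zeta)-\Phi_s(\zeta')$. This has negative real part, so $\{j\}$ is not attracting.

\smallskip
\emph{The crescents $K_j$.} Let $n=2s$, and write $j=sb+b'$ with $0\le b'<s$. Take
\[
f=(u^s-z)^2-z^{2+b}u^{b'},
\]
with all weights equal. For $z=r^s$ and $u=ry$ we have $f=r^{2s}\bigl((y^s-1)^2-r^jy^{b'}\bigr)$. So the roots form $s$ clusters $J$ of two elements, with
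\[
s_J^+=s,\qquad s_J^-=\frac{2s}{2+j},\qquad q_J=q+\frac{n-2}s,\qquad \Phi_s(\zeta_J)=\chi(\zeta).
\]
The map $\Phi_s$ sends $-1/q_J,\ 0,\ s_J^-$ to $-1/d,\ 0,\ 2/j$, where $d=qs+m$. By \eqref{chi}, $(*)$ applies to each $J$.

\smallskip
It remains to arrange (G1)--(G3). The numbers in (G1) are affine functions of the weights with rational coefficients, and none vanishes identically on any of our families. The numbers in (G2) and (G3) are quotients of affine functions with rational coefficients.

In the first and third families, each number in (G2) and (G3) is therefore either a real constant or a M\"obius function of $\zeta$. A real constant violates neither condition, since the exponents are nonzero. So (G1)--(G3) hold outside countably many circles and lines.

For type II, each number is a real rational function of $(\zeta,\zeta')$, and the weights are affine in $\zeta$ when $\zeta'$ is fixed. A number that does not depend on $\zeta$ violates the conditions only for a null set of $\zeta'$. A number that does depend on $\zeta$ is a M\"obius function of $\zeta$ for all but finitely many $\zeta'$. Let $\zeta'$ range over a countable dense set that avoids all these values. Again the excluded $\zeta$ lie on countably many circles and lines.

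Add all these circles and lines to $Z$. For $\zeta\notin Z$ in a crescent, Proposition~\ref{nosol} and Lemma~\ref{baire} give a germ $F^{(\kappa)}$ with no basin along $[1:0]$. Finally, the complement of $R^*_{k,n}$ is a union of sets each of which is the closure of its interior. So every open set that meets it contains an index that is not forcing. \qed

\section{Basins from closed geodesics}

In this section we prove Theorem~\ref{arith}. The map $\zeta\mapsto\theta$ sends $0,-c,n$ to $0,m/n,\infty$. So the strip $0<\Ree\theta<m/n$ corresponds to the interior of the crescent $C_c(0,n)$.

\begin{proof}[Proof of Theorem~\ref{arith}(a)]
Use the type I example $f=u^n-z$, with $N=n$. No cluster is attracting and (G1) holds. The divisor $E$ has one component, with $d=kn-1$ and $d\zeta_t=-\theta$ for all $t$. The corner on the strict transform of $\{r=0\}$ has exponents $(\zeta/n-1,\,1)/(q\zeta+m)$, and the other corners have exponents $(1/d,-1/\theta)$. So (G2) holds in the interior of the crescent, and (G3) holds when $\Ree\theta$ is irrational. Apply Proposition~\ref{nosol} and Lemma~\ref{baire}.
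\end{proof}

For part (b) we need a periodic solution of
\begin{equation}\label{poly}
\psi''=(1-\theta)\,\frac{n\psi^{n-1}}{\psi^n-1}\,\psi'^2 .
\end{equation}

\begin{lemma}\label{closed}
Fix a rational value of $\Ree\theta$ in $(0,m/n)$. If $|\Imm\theta|$ is large, then there are $M>1$ and a nonconstant solution $\psi:\Sigma_\eta\to\{y^n\ne1\}$ of \eqref{poly} with $\psi(M\tau)=\psi(\tau)$.
\end{lemma}

\begin{proof}
In the variable $t=y^n$, the solutions are the local inverses of the charts of the affine structure
\[
d\tau=\mathrm{const}\cdot t^{1/n-1}(t-1)^{\theta-1}\,dt
\]
on the sphere. At $t=0,1,\infty$ the developing map is a power of a local coordinate, with exponents $1/n$, $\theta$ and $m/n-\theta$. We look for a closed straight trajectory whose holonomy is a dilation of ratio different from $1$. We may exchange the last two points and pass to the complex conjugate structure. So we may assume that $\alpha=2\pi\Ree\theta$ lies in $(0,\pi)$ and that $L=e^{-2\pi\Imm\theta}$ is large.

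Let $\mathcal T$ be the triangle with vertices $A=0$, $B=1$, $C=Le^{i\alpha}$. Glue $AB$ to $AC$ by multiplication by $e^{2\pi i\theta}$. Attach $n$ rotated copies of this cone, along $BC$, to the sides of a regular $n$-gon $\Pi$ (a segment if $n=2$).

The quotient of the resulting surface by the rotation of order $n$ is a sphere with three singular points. Each is obtained by gluing the sides of a sector of positive angle by a similarity. So the developing map is a power of a local coordinate at each of them, with exponent $1/n$ at the centre of $\Pi$ and exponent $\theta$ at $A$. Place these two points at $t=0$ and $t=1$, and the third at $\infty$. Then $\tau''/\tau'$ is a rational function vanishing at $\infty$, with simple poles of residues $1/n-1$ and $\theta-1$ at $0$ and $1$. So this is our affine structure.

As $\alpha/\pi$ is rational, $\alpha\ZZ+(\pi/n)\ZZ=2\delta\ZZ$ for some $\delta>0$. Consider the parallel beam that enters $\mathcal T$ through the whole side $AB$, at an angle $\varphi\in(0,\pi)$ that is an odd multiple of $\delta$. The sides of the triangles, and the sides and diagonals of $\Pi$, have directions within $O(1/L)$ of $2\delta\ZZ$. For large $L$ the beam therefore makes an angle of at least $\delta/2$ with all of them. There are three possibilities.

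\begin{enumerate}
\item $\varphi>\alpha$. The beam reaches $AC$ within distance $O(1)$ of $A$. It re-enters through $AB$ with angle $\varphi-\alpha$.
\item $\varphi<\alpha$, and the ray from $B$ in direction $\varphi$ does not enter the interior of $\Pi$. The beam crosses $BC$ near $B$, and enters the adjacent triangle $A'B'C'$ near its vertex $C'=B$. It reaches $A'C'$ within distance $O(1)$ of $C'$, and re-enters through $A'B'$ with angle $\varphi+2\pi m/n-\alpha>\varphi$.
\item $\varphi<\alpha$, and that ray enters the interior of $\Pi$. The beam crosses $\Pi$ and leaves through a single side $B'C'$, at distance $\asymp L$ from both ends. The triangles have width at most $1$, so the beam reaches $A'C'$ at distance $\asymp L$ from both ends.
\end{enumerate}

In each case the beam returns to $AB$, in the quotient, without being split. The new angle is again an odd multiple of $\delta$. The return map is an increasing affine map of $[A,B]$ into itself, with ratio $O(1/L)$. It fixes $A$ only in case (1), and it fixes $B$ only in case (2).

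There are finitely many angles, so some of them form a cycle. The composition of the return maps along the cycle is a contraction, and so has a fixed point in $[A,B]$. If the fixed point were $A$, every factor would fix $A$, and the angle would decrease at every step. If it were $B$, the angle would increase at every step. Both are impossible in a cycle. So the fixed point is interior, and it lies on a closed trajectory whose holonomy is a dilation of ratio $M^{\pm1}$, $M>1$.

Take the centre of this dilation as the origin. The trajectory develops onto a ray, which we may take to be $\RR_+$. On a thin sector around it, the inverse $t(\tau)$ of the developing map satisfies $t(M\tau)=t(\tau)$. Pass to a subsector on which $t\ne0$, and rotate it back to $\RR_+$. Then $\psi=t^{1/n}$ is the required solution, with $M^n$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}(b)]
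Let $G$ be the blow-up of a germ with the given data, and let $s$ be the slope $s^-$ at its first vertex. Either $s\le m$ or $s=n$. For large $|\Imm\theta|$ the index $\zeta$ is close to $n$. So if $s\le m$ the first vertex is attracting, and Lemma~\ref{vertex} gives a basin.

Let $s=n$. The edge joins $(q,m)$ to $(q+1,-1)$. In \eqref{lift} we have $d=kn-1$ and, after rescaling $y$,
\[
S=\mathrm{const}\cdot(y^n-1),\qquad \frac{dP}S=-\theta\,\frac{ny^{n-1}}{y^n-1}.
\]
Take $\psi$ from Lemma~\ref{closed} and put $\varrho=\psi'/S(\psi)$. Then $(\varrho,\psi)$ solves \eqref{model}, and $\varrho(M\tau)=\varrho(\tau)/M$. After shrinking the sector, $\psi$ has relatively compact image and $|\tau\varrho|\asymp1$. For small $\rho$ define $\Psi(\tau,\rho)=(r,y)$ by
\[
r^d=e^\rho\varrho(e^\rho\tau),\qquad y=\psi(e^\rho\tau).
\]
For each $\rho$ this is a solution of \eqref{model}, and $|r|\asymp|\tau|^{-1/d}$. By \eqref{lift}, the points $\hat G(\Psi(\tau,\rho))$ and $\Psi(\tau+1,\rho)$ differ by $O(|\tau|^{-1-1/d})$ in the coordinates $(\log r,y)$.

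The map $(\log\tau,\rho)\mapsto(\log r,y)$ is a local biholomorphism, since $\psi'\ne0$. Its differential is periodic in $\log\tau$, so on a slightly smaller domain it has local inverses of uniform size with bounded derivatives. Hence $\hat G(\Psi(\tau,\rho))=\Psi(\tau_1,\rho_1)$ with
\[
\tau_1=\tau+1+O(|\tau|^{-1/d}),\qquad \rho_1=\rho+O(|\tau|^{-1-1/d}).
\]
Apply Lemma~\ref{transl} to $\Psi$ followed by $(r,y)\mapsto(r^n,ry)$.
\end{proof}

\begin{remark}\label{open}
Let $\zeta$ lie in the interior of $C_c(0,n)$ and outside $\cDelta(-c,m)$. The proofs above show that $\zeta$ is forcing if and only if \eqref{poly} has a periodic solution as in Lemma~\ref{closed}. We do not know whether such a solution exists for every rational $\Ree\theta$ and every $\Imm\theta\ne0$. For these parameters a finite cover of the affine surface has real positive holonomy. The question is then of the same kind as the problem, posed in \cite{BGT}, of finding a closed geodesic with nontrivial holonomy on every dilation surface that is not a translation surface.
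\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab1} M. Abate, \emph{The residual index and the dynamics of holomorphic maps tangent to the identity}, Duke Math. J. \textbf{107} (2001), 173--207.

\bibitem{Ab2} M. Abate, \emph{Fatou flowers and parabolic curves}, in Complex Analysis and Geometry, Springer Proc. Math. Stat. \textbf{144} (2015), 1--39.

\bibitem{AT} M. Abate and F. Tovena, \emph{Poincar\'e--Bendixson theorems for meromorphic connections and holomorphic homogeneous vector fields}, J. Differential Equations \textbf{251} (2011), 2612--2684.

\bibitem{AR} M. Arizzi and J. Raissy, \emph{On \'Ecalle--Hakim's theorems in holomorphic dynamics}, arXiv:1106.1710.

\bibitem{BGT} A. Boulanger, S. Ghazouani and G. Tahar, \emph{Closed geodesics in dilation surfaces}, Geom. Topol. \textbf{29} (2025), 2217--2250.

\bibitem{Br} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

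\bibitem{BR} X. Buff and J. Raissy, \emph{Spiraling domains in dimension 2}, lectures at MSRI, Berkeley.

\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982), 579--595.

\bibitem{Hak} M. Hakim, \emph{Transformations tangent to the identity. Stable pieces of manifolds}, preprint, 1997.

\bibitem{La} S. Lapan, \emph{Domain of attraction for maps tangent to the identity in $\CC^2$ with characteristic direction of higher degree}, arXiv:1501.00244.

\bibitem{LH} L. L\'opez-Hernanz, \emph{Local dynamics of tangent to the identity biholomorphisms in dimension two}, arXiv:2610.01520.

\bibitem{LR1} L. L\'opez-Hernanz and R. Rosas, \emph{Characteristic directions of two-dimensional biholomorphisms}, arXiv:1803.01954.

\bibitem{LR2} L. L\'opez-Hernanz and R. Rosas, \emph{A flower theorem in dimension two}, arXiv:2210.06389.

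\bibitem{Ro} F. Rong, \emph{A brief survey on local holomorphic dynamics in higher dimensions}, arXiv:1501.06416.

\bibitem{Vi} L. Vivas, \emph{Degenerate characteristic directions for maps tangent to the identity}, Indiana Univ. Math. J. \textbf{61} (2012), 2019--2040. Numbering as in arXiv:1106.1471.

\end{thebibliography}

\end{document}
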